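\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}{{\sc Theorem}}[section]
\newtheorem{sledst}[theor]{{\sc Corollary}}
\newtheorem{lemma}[theor]{{\sc Lemma}}
\theoremstyle{definition}
\newtheorem{defin}[theor]{{\sc Definition}}
\newtheorem{exa}[theor]{{\sc Example}}
\newtheorem{rem}[theor]{{\sc Remark}}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Trop}{Trop}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\CC{({\mathbb C}^\star)}

\begin{document}

\begin{center}
{\Large\sc Eliminants of tropical complete intersections: slicing one polytope}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{2ex}

\begin{quote}\small
{\sc Abstract.} Esterov proved that the eliminant of a tropical complete intersection is given by mixed shadow volumes. This computes the Newton polytope of the eliminant of every nondegenerate engineered complete intersection.

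We give an elementary proof of this theorem. By multilinearity, it suffices to treat a single convex polytope. For one polytope, both sides of the formula are integrals over its parallel slices.
\end{quote}

\tableofcontents

Throughout, $\R^N$ carries the lattice $\Z^N$ and is identified with its dual by the dot product. Cones are rational and polyhedral. A piecewise linear (polynomial) function is continuous, and linear (polynomial) on the cones of a complete fan. Polytopes are convex and have rational normal fans, but their vertices may be arbitrary. Thus the support functions $h_P(u):=\max_{c\in P}c\cdot u$ are exactly the convex piecewise linear functions.

\section{Introduction}

Eliminating $n$ variables from a complete intersection
$$f_1=\cdots=f_{n+1}=0\quad\mbox{in}\quad\CC^n\times\CC^d$$
leaves one equation on $\CC^d$, called the {\it eliminant}. If the $f_i$ are generic for their Newton polytopes, then the Newton polytope of the eliminant is a mixed fiber polytope (\cite{ekh}, \cite{st}). Critical loci and reaction networks lead to systems that are not generic in this sense, because their coefficients satisfy linear relations. These are the {\it engineered complete intersections} (ECIs). Their combinatorial data is a sequence of piecewise linear functions $m_1,\ldots,m_{n+1}$, which need not be convex.

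The main elimination result of Esterov's paper \cite[Theorem 2.14 and Corollary 2.15]{e25} expresses the support function of the eliminant polytope as a {\it mixed shadow volume} of these functions. The elimination algorithm of \cite{emm} builds on it. The proof in \cite{e25}, the only one we know, is a short computation in the differential ring of polynomially weighted fans constructed in \cite{e12}. It tests both sides against all one-dimensional tropical fans. For this it needs the intersection product of polynomially weighted fans, the Leibniz rule for that product, and the projection formula.

We prove the same statement without these tools, and never form the intersection product of two fans. There are three steps:

-- both sides are symmetric and multilinear in the $m_i$, so we may take all the $m_i$ equal to the support function of one polytope $P$;

-- the mixed shadow volume is then $(n+1)!$ times the integral of the support functions of the slices of $P$;

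-- the edges of these slices are the slices of the $(n+1)$-dimensional faces of $P$, so their lengths integrate to the volumes of those faces.

\begin{exa}
Let $f=c_0+c_1zw+c_2z^2$, and eliminate $z$ from the ECI $f=z\,\partial f/\partial z=0$. Here $m_1(x,y)$ and $m_2(x,y)$ are the largest and the middle of the numbers $0,\,x+y,\,2x$. The function $m_2$ is not convex. However, $m_1=h_A$ and $m_2=h_B-h_A$ for the triangles
$$A=\conv\{(0,0),(1,1),(2,0)\},\qquad B=\conv\{(1,1),(2,0),(3,1)\},$$
and so $2m_1m_2=h_{A+B}^2-3h_A^2-h_B^2$. Integrating the vertical slices of $A+B$, $A$ and $B$ gives the segments $[1,7]$, $[0,1]$ and $[1,2]$. Combining their endpoints with the coefficients $1,-3,-1$, we get $[0,2]$. This is the Newton polytope of the eliminant $c_1^2w^2-4c_0c_2$.
\end{exa}

\begin{rem}
The convex geometry that we use is not new. The integral of the slices of $P$ is the fiber polytope of Billera and Sturmfels \cite{bs}. Its polarization is due to McMullen \cite{mcm}. Esterov and Khovanskii \cite{ekh} extend it to differences of polytopes, and use reduction to equal polytopes to study generic systems. For convex $m_i$, the outcome of our second step is Esterov's formula \cite{e08}. The outcome of the third is in Sturmfels and Tevelev \cite[Section 4]{st}, whose use of face volumes as weights is the closest to ours.

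What we add is the observation that the theorem for arbitrary $m_i$ follows from the case of one polytope, together with a direct verification of that case. None of these results on fiber polytopes is assumed.
\end{rem}

Section 2 recalls the definitions and three standard facts, with proofs. Section 3 states and proves the theorem.

\section{Tropical fans}

\subsection{Corner loci}
A {\it weighted fan} is a sum $T=\sum w_\sigma[\sigma]$ over the cones of a given dimension in a fan, where $w_\sigma$ is a polynomial on $\sigma$. It is considered up to subdivision, so any linear combination of cones of equal dimension defines a weighted fan.

Given a cone $\tau$ of dimension one less, choose a complement $W$ to its linear span $\langle\tau\rangle$. For $\sigma\supset\tau$, let $u_\sigma\in W$ represent the primitive generator of the image of $\sigma$ in $\R^N/\langle\tau\rangle$. The fan $T$ is {\it tropical} if $\sum_{\sigma\supset\tau}w_\sigma u_\sigma=0$ on every $\tau$. Its {\it corner locus} is then the tropical fan
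$$\delta T:=\sum_\tau\Bigl(\sum_{\sigma\supset\tau}\partial_{u_\sigma}w_\sigma\Bigr)[\tau].$$
It is independent of the choices and linear in $T$. (This is the definition of \cite[Section 2]{e12}, written with scalar weights.)

We identify a piecewise polynomial $m$ with the tropical fan $m\cdot[\R^N]$. For piecewise linear $m$, the weights of $\delta m$ are the jumps of the slope of $m$, so $\delta m$ determines $m$ up to a linear function.

\begin{defin}
The {\it tropical complete intersection} (TCI) of piecewise linear functions $m_1,\ldots,m_k$ on $\R^N$ is the sequence $(T_i,m_i)$, where $T_0:=[\R^N]$ and $T_i:=\delta(m_i\cdot T_{i-1})$.
\end{defin}

\begin{lemma}[{\cite[Proposition 3.7]{ar}}]\label{lsym}
The fan $T_k$ is multilinear and symmetric in $m_1,\ldots,m_k$.
\end{lemma}
\begin{proof}
Multilinearity is clear. For a tropical fan $T$ with constant weights, we compare the weights of $\delta(m'\cdot\delta(m\cdot T))$ and $\delta(m\cdot\delta(m'\cdot T))$ on a cone $\rho$ of a unimodular fan compatible with $T$, $m$ and $m'$. Let $\chi_e$ be the piecewise linear function equal to $1$ at the ray generator $e$ and to $0$ at the others. Linear functions contribute nothing, so we may assume that $m$ and $m'$ vanish on $\rho$. By bilinearity, we may then take $m=\chi_e$ and $m'=\chi_{e'}$ with $e,e'\notin\rho$. If $e=e'$, there is nothing to prove. Otherwise both weights equal the weight of $T$ on the cone generated by $\rho,e,e'$ (zero if the fan has no such cone).
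\end{proof}

For a $k$-dimensional face $F$ of a polytope $P$, let $\sigma_F$ be its outer normal cone. Let $\vol F$ be its volume, normalized so that the lattice parallel to $F$ has covolume $1$. Put
$$\Vol F:=k!\vol F,\qquad [P]_k:=\sum_{\dim F=k}\Vol F\cdot[\sigma_F].$$
In particular, $[P]_0=[\R^N]$.

\begin{lemma}\label{lpyr}
We have $\delta(h_P^r\cdot[P]_k)=r\,h_P^{r-1}\cdot[P]_{k+1}$ for $r\geqslant1$. Consequently:

1. If $m_1=\cdots=m_k=h_P$, then $T_k=[P]_k$.

2. The fan $\delta^N(h_P^N)/N!$ is the origin with the weight $N!\int_P dc$.
\end{lemma}
\begin{proof}
Let $G$ be a $(k+1)$-dimensional face and $\tau=\sigma_G$. The adjacent cones are the $\sigma_F$ for the facets $F$ of $G$, and the vector $u_F:=u_{\sigma_F}$ restricts to the primitive outer normal of $F$ in $G$. On $\sigma_F$ we have $h_P(u)=c_F\cdot u$ for any $c_F\in F$. So the weight of the corner locus on $\tau$ is
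$$r\,h_P^{r-1}\sum\nolimits_F(c_F\cdot u_F)\Vol F.$$
The terms of the sum are the signed volumes $\Vol$ of the pyramids over the facets $F$, with apex at the point where $W^\perp$ meets the affine span of $G$. They add up to $\Vol G$. Statements 1 and 2 follow by iteration.
\end{proof}

\subsection{Projections}
From now on $\R^N=\R^n\times\R^d$. We project fans by $p(x,y):=y$ and polytopes by $q(a,b):=a$.

Put $\Z_\sigma:=\Z^N\cap\langle\sigma\rangle$. The {\it projection} $p_*$ of fans with constant weights is defined on cones and extended by linearity. If $p$ is injective on $\langle\sigma\rangle$, then $p_*[\sigma]$ is $[p\sigma]$ times the index of $p\Z_\sigma$ in $\Z^d\cap\langle p\sigma\rangle$. Otherwise $p_*[\sigma]:=0$.

\begin{lemma}\label{lind}
Let $L:=\Z^N\cap\sigma^\perp$. If $qL$ has rank $n$, then $p_*[\sigma]=|\Z^n/qL|\cdot[p\sigma]$. Otherwise $p_*[\sigma]=0$.
\end{lemma}
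\begin{proof}
The map $q:L\to\Z^n$ is the transpose of $\iota:\Z^n\times\{0\}\to\Z^N/\Z_\sigma$. So it has rank $n$ if and only if $\iota$ is injective, that is, if and only if $p$ is injective on $\langle\sigma\rangle$. The index in the definition of $p_*$ is the order of the torsion of $\Z^d/p\Z_\sigma$, and this group is the cokernel of $\iota$. By the Smith normal form, the cokernels of a matrix and of its transpose have the same torsion.
\end{proof}

\section{Elimination theory}

\subsection{Eliminants and shadow volumes}

\begin{defin}[\cite{e25}]\label{defsh}
1. Given piecewise linear functions $\mu_1,\ldots,\mu_{n+1}$ on $\R^n\times\R$, put
$$\mu(x,t):=\begin{cases}\prod_i\mu_i(x,t)-\prod_i\mu_i(x,0),&t\geqslant0,\\ 0,&t\leqslant0.\end{cases}$$
Their {\it mixed shadow volume} is the weight of the origin in $\delta^{n+1}\mu/(n+1)!$.

2. The {\it tropical eliminant} of a $(d-1)$-dimensional tropical fan $T$ in $\R^n\times\R^d$ is a piecewise linear function on $\R^d$ with the corner locus $p_*T$.
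\end{defin}

\begin{theor}[{\cite[Theorem 2.14]{e25}}]\label{main}
Let $(T_i,m_i)$, $i=1,\ldots,n+1$, be a TCI in $\R^n\times\R^d$. For a primitive $v\in\Z^d$, let $M(v)$ be the mixed shadow volume of the functions $\mu_i(x,t):=m_i(x,tv)$. Then $M$ is the tropical eliminant of $T_{n+1}$: it extends to a piecewise linear function on $\R^d$, and
$$\delta M=p_*T_{n+1}.$$
\end{theor}

\begin{sledst}[{\cite[Corollary 2.15]{e25}}]\label{cor}
Let $V$ be the cycle of a complete intersection in $\CC^n\times\CC^d$ whose tropical fan is $T_{n+1}$; for instance, a nondegenerate ECI with the TCI $(T_i,m_i)$. Let $g$ be its eliminant, that is, an equation of the push-forward of $V$ to $\CC^d$. Then $M$ is the support function of the Newton polytope of $g$, up to a shift of the polytope.
\end{sledst}

\begin{rem}
1. The shift is inherent in the statement, since $g$ is defined up to a monomial factor. Likewise, the tropical eliminant is defined up to a linear function.

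2. The $m_i$ need not be convex or come from equations, and the weights of the $T_i$ may be negative. This is what allows us to take linear combinations in the proof.
\end{rem}

\subsection{Proof of Theorem \ref{main}}

{\it Step 1: reduction to one polytope.} The theorem says that the pair $\Phi(m_1,\ldots,m_{n+1}):=(T_{n+1},M)$ lies in a certain vector space of pairs. The map $\Phi$ is symmetric and multilinear. For $T_{n+1}$ this is Lemma \ref{lsym}, and $M(v)$ depends linearly on the product $m_1\cdots m_{n+1}$.

Every piecewise linear $m$ is a difference of convex ones. Indeed, if $m$ is linear on the chambers of an arrangement of rational hyperplanes $\ell_j=0$, then $m+C\sum|\ell_j|$ is convex for large $C$. So we may assume that all the $m_i$ are convex. The sums $m_I:=\sum_{i\in I}m_i$ are then convex too, and
$$(n+1)!\,\Phi(m_1,\ldots,m_{n+1})=\sum_{I\subset\{1,\ldots,n+1\}}(-1)^{n+1-|I|}\,\Phi(m_I,\ldots,m_I).$$
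Hence we may assume that $m_1=\cdots=m_{n+1}=h_P$ for a polytope $P\subset\R^n\times\R^d$. Then $T_{n+1}=[P]_{n+1}$ by Lemma \ref{lpyr}.1.

Put $Q:=qP$, and denote the slices of a set $X\subset\R^n\times\R^d$ by $X_a:=\{b\,|\,(a,b)\in X\}$.

\vspace{1ex}

{\it Step 2: $M$ is an integral over slices.} Fix $v$, and choose $s_0\leqslant0$ such that $s_0\leqslant b\cdot v$ for all $(a,b)\in P$. Consider two polytopes in $\R^n\times\R$ with the same bottom:
$$S:=\{(a,s)\,|\,a\in Q,\ s_0\leqslant s\leqslant h_{P_a}(v)\},\qquad S':=Q\times[s_0,0].$$
Their support functions at $(x,t)$ are $h_P(x,tv)$ and $h_P(x,0)$ if $t\geqslant0$. Both equal $h_P(x,0)+s_0t$ if $t\leqslant0$. So the function $\mu$ of Definition \ref{defsh} is exactly $h_S^{n+1}-h_{S'}^{n+1}$. By Lemma \ref{lpyr}.2, the number $M(v)$ is $(n+1)!$ times the difference of the volumes of $S$ and $S'$:
$$M(v)=(n+1)!\int_Q h_{P_a}(v)\,da.\eqno{(*)}$$
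We extend $M$ to all $v\in\R^d$ by this formula.

\vspace{1ex}

{\it Step 3: the corner locus of the integral.} Define $P$ by linear inequalities with outer normals $\nu_j$. The relative interior $F^\circ$ of a face $F$ is the set of points at which exactly a given collection of these inequalities is tight, and the corresponding $\nu_j$ generate $\sigma_F$. With $a$ fixed, the same inequalities define $P_a$, and their normals become $p\nu_j$. Thus the relatively open faces of $P_a$ are the nonempty slices $F^\circ_a$, and their normal cones are $p\sigma_F$.

There are finitely many such cones, so all the functions $h_{P_a}$ are linear on the cones of one fan. Functions with this property form a finite-dimensional space, on which $\delta$ is linear. Therefore $M$ is piecewise linear, and we may apply $\delta$ under the integral in $(*)$.

Discard the points $a$ that lie in $qF$ for some face $F$ with $\dim qF<n$. They form a set of measure zero. For any other $a$, every nonempty slice $F_a^\circ$ has dimension $\dim F-n$. So the edges of $P_a$ come from the faces $F$ with $\dim F=n+1$ and $\dim qF=n$. Summing over these faces, we get
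$$\delta h_{P_a}=[P_a]_1=\sum\nolimits_F\vol F^\circ_a\cdot[p\sigma_F],$$
where an empty slice has length $0$.

For such a face $F$, let $L_F:=\Z^N\cap\sigma_F^\perp$ be the lattice parallel to it. Choose a basis $e_0,\ldots,e_n$ of $L_F$ with $qe_0=0$. The slices of $F$ are parallel to $e_0$ and are measured in units of $e_0$, while $|\det(qe_1,\ldots,qe_n)|=|\Z^n/qL_F|$. Fubini's theorem in this basis gives
$$\int_Q\vol F_a^\circ\,da=|\Z^n/qL_F|\cdot\vol F.$$
Hence
$$\delta M=\sum\nolimits_F\Vol F\cdot|\Z^n/qL_F|\cdot[p\sigma_F]=p_*[P]_{n+1}=p_*T_{n+1}.$$
The middle equality is Lemma \ref{lind}, which also shows that the faces with $\dim qF<n$ contribute nothing to $p_*[P]_{n+1}$. \hfill$\square$

\subsection{Proof of Corollary \ref{cor}}
As in \cite{e25}, we pass from fans to varieties by the push-forward formula of Sturmfels and Tevelev \cite[Theorem 1.1 and Remark 1.2]{st}. For the projection $\pi:\CC^n\times\CC^d\to\CC^d$ and an irreducible subvariety $X$, it reads
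$$p_*\Trop X=\deg(\pi|_X)\cdot\Trop\overline{\pi X},$$
where the degree is taken to be $0$ if $\pi$ lowers the dimension of $X$. Summing over the components of $V$, we see that $p_*T_{n+1}$ is the tropical fan of the divisor of $g$. That fan is $[\Delta]_1=\delta h_\Delta$, where $\Delta$ is the Newton polytope of $g$ (see e.g.\ \cite[Sections 3.1 and 3.4]{ms}; we use outer normals). By Theorem \ref{main}, $\delta M=\delta h_\Delta$, so $M-h_\Delta$ is linear. \hfill$\square$

\end{document}
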